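# Sharp eigenvalue asymptotics for interactions concentrated near cones, with or without boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirichlet layers, δ-interactions and potential wells built around a cone in $\mathbb R^d$, $d\ge3$, whose cross-section may have a boundary. We prove the logarithmic law for the eigenvalue counting function with a bounded remainder. For open arcs this proves a conjecture of Ourmières-Bonafos and Pankrashkin. We also describe the individual eigenvalues near the threshold: up to exponentially small errors, their logarithms are the roots of a finite-dimensional secular equation.

## 1. Introduction

### 1.1. Setting

Let $d\ge3$. Let $\Sigma$ be a nonempty compact region, with possibly empty $C^3$ boundary, in an embedded $C^3$ hypersurface of $\mathbb S^{d-1}$ with unit normal field $\mathbf n$. It need not be connected. For $d=3$ it is a finite disjoint union of loops and arcs. Put
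$$S=\{rs: r\ge0,\ s\in\Sigma\},\qquad d_S(x)=\operatorname{dist}(x,S).$$
We consider three operators, defined by their quadratic forms, each with a threshold $\mu$.

* **(A)** The Dirichlet Laplacian in $\{d_S<\frac12\}$, with $\mu=\pi^2$.
* **(B)** The δ-interaction, with form $\int_{\mathbb R^d}|\nabla u|^2-\int_S|u|^2$ on $H^1(\mathbb R^d)$, and $\mu=-\frac14$.
* **(C)** The operator $-\Delta+V(d_S(x))$. Here $V$ is real and bounded below, $V$ and $V\circ d_S$ are locally integrable, and
$$\mu:=\inf\sigma\big(-\partial_t^2+V(|t|)\big)<\liminf_{t\to\infty}V(t).$$
If $\partial\Sigma\neq\emptyset$, we also assume that $V$ is nondecreasing.

The form in (B) is closed and semibounded by the trace inequality, because $S$ is covered by finitely many Lipschitz graphs.

Let $H$ be any of these operators **minus $\mu$**. Its negative eigenvalues, counted with multiplicity, are $-E_1\le -E_2\le\dots$, and $N(E)$ is the dimension of its spectral subspace for $(-\infty,-E)$.

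Let $\kappa_1,\dots,\kappa_{d-2}$ be the principal curvatures of $\Sigma$ in the sphere, and set
$$\mathcal K=-\Delta_\Sigma+W,\qquad W=\frac14\Big(\sum_i\kappa_i\Big)^2-\frac12\sum_i\kappa_i^2+\frac{(d-3)^2}{4},$$
with the **Dirichlet** condition on $\partial\Sigma$. For $d=3$ this is $-\partial_s^2-\kappa^2/4$. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\mathcal K$, with real orthonormal eigenfunctions $\phi_j$. Define
$$m=\#\{j:\lambda_j<0\},\quad M=\#\{j:\lambda_j\le0\},\quad \nu_j=\sqrt{-\lambda_j}\ \ (j\le M),\quad k_S=\frac1{2\pi}\sum_{j\le m}\nu_j .$$

### 1.2. Previous results

For circular cones in $\mathbb R^3$, the discrete spectrum was shown to be infinite in [5] for (A) and in [1] for (B). Its accumulation rate was found in [2] and [10]; the latter paper also treats circular cones in higher dimensions.

For $d=3$ and an arbitrary $C^4$ loop, Ourmières-Bonafos and Pankrashkin [12] proved, for (A) and (B),
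$$N(E)=k_S|\ln E|+o(|\ln E|),\qquad E\to0^+ .$$
Egger, Kerner and Pankrashkin [3] obtained the same formula for (C). They also allow an additional potential $o(|x|^{-2})$, which we do not consider. To our knowledge these are the best results available. See [4] for general background.

For an open arc, the method of [12] gives a lower bound with the Dirichlet constant and an upper bound with the Neumann constant. It is conjectured in [12, Remark 8] that the Dirichlet constant is the correct one.

More is known for ordinary potentials that are asymptotically homogeneous of degree $-2$. Hassell and Marshall [6] improved the Kirsch–Simon law [8] to a bounded remainder. They also proved that the eigenvalues are asymptotic to a geometric progression when $d=3$, the potential is exactly homogeneous near infinity, one angular channel is supercritical, and all others are subcritical.

### 1.3. New results

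**Theorem 1.** *In each of the cases (A), (B), (C) the following holds.*

**(i)** *One has $\sigma_{\rm ess}(H)=[0,\infty)$ and*
$$N(E)=k_S|\ln E|+O(1),\qquad E\to0^+ .$$
*In particular, the discrete spectrum is infinite if and only if $\lambda_1<0$.*

**(ii)** *Suppose $\lambda_1<0$, and define the $M\times M$ matrix*
$$D(\tau)=\operatorname{diag}\Big(e^{i\nu_1\tau},\dots,e^{i\nu_m\tau},\frac{\tau-2i}{\tau+2i},\dots,\frac{\tau-2i}{\tau+2i}\Big).$$
*There are a unitary matrix $U$, an integer $n_0$ and $\varepsilon>0$ such that*
$$E_{n+n_0}=e^{-\tau_n}\big(1+O(e^{-\varepsilon n})\big),\qquad n\to\infty .$$
*Here $\tau_1\le\tau_2\le\dots$ are the positive roots of*
$$\det\big(D(\tau)-U\big)=0,$$
*each repeated $\dim\ker(D(\tau)-U)$ times.*

The matrix $U$ is the threshold scattering matrix constructed in Proposition 6. It is determined by the zero-energy solutions of $H$, and we do not compute it explicitly.

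**Corollary 2.** *If $m=1$, there is $C>0$ such that*
$$E_n=Ce^{-2\pi n/\nu_1}\big(1+O(1/n)\big).$$
*If moreover $\lambda_2>0$, then $O(1/n)$ can be replaced by $O(e^{-\varepsilon n})$.*

Part (i) improves the remainder in [12] to $O(1)$, which is the optimal order because $N$ is integer-valued. It also proves the open-arc conjecture, and it covers every dimension $d\ge3$, including the critical case $\lambda_1=0$. Part (ii) passes from the counting function to individual eigenvalues, for any number of channels.

**Examples.**

1. For the circular cone in $\mathbb R^3$ of half-aperture $\vartheta\in(0,\pi/2)$, one has $\lambda_1=-\frac14\cot^2\vartheta$ and $\lambda_2>0$. Hence
$$E_n=Ce^{-4\pi n\tan\vartheta}\big(1+O(e^{-\varepsilon n})\big).$$
2. Remove from this cone a sector, however thin. The cross-section becomes an arc of length $\ell<2\pi\sin\vartheta$, so $\lambda_1=\pi^2/\ell^2-\frac14\cot^2\vartheta>0$. The discrete spectrum becomes finite.
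3. For the cone in $\mathbb R^4$ over the Clifford torus, $\lambda_1=-\frac34$ and $\lambda_2=\frac54$. Hence $E_n\sim Ce^{-4\pi n/\sqrt3}$.

**Method.** The overall plan comes from Hassell and Marshall [6]: glue zero-energy solutions to Bessel functions, and use a counting bound to see that only finitely many eigenvalues are missed. The construction of $U$ adapts the weighted-space duality used for elliptic problems with conical ends [11]. The secular equation has the form familiar from quantum graphs [9].

The main new ingredient is Proposition 3, a reduction to finitely many channels with a power-decaying error that remains valid at the edge of the cone. We then need quasimodes at the level of quadratic forms, and a matching argument that requires no gaps between the roots $\tau_n$.

**Notation.** Let $q$ be the form of $H$ and $\mathcal D$ its domain. In case (A), functions are extended by zero. The functions in $\mathcal D$ with bounded support form a core $\mathcal D_c$. Forms are linear in the first argument, $\|\cdot\|$ is an $L^2$ norm, and $c,C$ are positive constants that may change from line to line. For real bounded Lipschitz $\chi$,
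$$q(\chi u)=\operatorname{Re}q(u,\chi^2u)+\|u\nabla\chi\|^2. \tag{1}$$
If $\sum\chi_i^2=1$, this gives the IMS formula $\sum q(\chi_iu)=q(u)+\sum\|u\nabla\chi_i\|^2$.

## 2. Reduction to finitely many channels

In this section the only property of $M$ that we use is $\lambda_{M+1}>0$.

### 2.1. Tubular coordinates

Let $\Sigma'$ be a relatively compact open neighbourhood of $\Sigma$ in the ambient hypersurface, obtained by attaching a thin collar to $\partial\Sigma$. Extend the $\phi_j$ by zero to $\Sigma'$. For small $\delta\in(0,\frac12)$, the map
$$X(r,s,t)=rs+t\mathbf n(s),\qquad r>0,\quad s\in\Sigma',\quad |t|<\delta r,$$
is a diffeomorphism onto an open cone $\mathcal T$. Moreover, $rs$ is the point nearest to $X$ on the cone $S'$ over $\Sigma'$. Consequently
$$d_S(X)\ge|t|\ \text{ with equality for }s\in\Sigma,\qquad r\operatorname{dist}(s,\Sigma)\le Cd_S(rs)\le 2Cd_S(X). \tag{2}$$

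We extend the coordinate $r$ from $\mathcal T\cap\{r\ge1\}$ to $\mathbb R^d$ by
$$r(x)=\max\Big\{1,\ \big(|x|^2-\min\{d_{S'}(x),|x|/2\}^2\big)^{1/2}\Big\}.$$
This function is Lipschitz and comparable to $1+|x|$. Let $R$ be large, and put $\mathcal D_R=\{u\in\mathcal D:u=0\text{ for }r\le R\}$.

Let $\mathfrak t$ be the one-dimensional transverse form. In the three cases it is, respectively,
$$\int\big(|\varphi'|^2-\pi^2|\varphi|^2\big)\ \text{ on }H^1_0(-\tfrac12,\tfrac12),$$
$$\int\big(|\varphi'|^2+\tfrac14|\varphi|^2\big)-|\varphi(0)|^2,\qquad\quad \int\big(|\varphi'|^2+(V(|t|)-\mu)|\varphi|^2\big).$$
It is nonnegative, and $0$ is a simple isolated eigenvalue. The real normalized eigenfunction $\psi$ satisfies $e^{c|t|}\psi\in L^2$. These facts are explicit in (A) and (B); for (C) see [3, §2].

Let $\mathfrak t_{r,s}$ be the corresponding form on the normal segment $t\mapsto X(r,s,t)$:

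* in (A), the functions must vanish where $d_S(X)\ge\frac12$;
* in (B), the term $|\varphi(0)|^2$ is present only when $s\in\Sigma$;
* in (C), $V(|t|)$ is replaced by $V(d_S(X))$.

By (2), on functions supported in $|t|<\delta r$,
$$\mathfrak t_{r,s}\ge\mathfrak t,\qquad \mathfrak t_{r,s}=\mathfrak t\ \text{ if } s\in\Sigma,\qquad \mathfrak t_{r,s}\ge c\|\cdot\|^2\ \text{ if }\operatorname{dist}(s,\Sigma)\ge C/r. \tag{3}$$
In (A), the last assertion holds because the function is then zero.

Let $L=d\mathbf n$ be the shape operator. The Euclidean metric is $dr^2+dt^2+|(r+tL)ds|^2$. Put
$$\alpha=\tfrac12\ln\det(r+tL),\qquad \hat u=e^{\alpha}\,u\circ X.$$
Call $u\in\mathcal D_R$ *tubular* if it is supported in a closed cone contained in $\mathcal T\cup\{0\}$. For such $u$, extend $\hat u$ by zero to all $t\in\mathbb R$. Integration by parts in $r$ and $t$ gives
$$\int|\nabla u|^2=\int\Big(|\partial_r\hat u|^2+|\partial_t\hat u|^2+\big|(r+tL)^{-1}(\nabla_s\hat u-\hat u\nabla_s\alpha)\big|^2+(\alpha_r^2+\alpha_{rr}+\alpha_t^2+\alpha_{tt})|\hat u|^2\Big)dr\,ds\,dt .$$
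Since $L$ is $C^1$, we have $\nabla_s\alpha=O(|t|/r)$. Differentiating $\alpha=\frac12\sum_i\ln(r+t\kappa_i)$ gives
$$r^2(\alpha_r^2+\alpha_{rr}+\alpha_t^2+\alpha_{tt})=W-\tfrac14+O(|t|/r).$$

For functions $\Phi(s,t)$ on $\Sigma'\times\mathbb R$, write
$$\mathfrak k(\Phi)=\int\big(|\nabla_s\Phi|^2+W|\Phi|^2\big),\qquad T_r(\Phi)=\int_{\Sigma'}\mathfrak t_{r,s}(\Phi(s,\cdot))\,ds\ge0.$$
We use the same symbol $\mathfrak k$ for functions of $s$ alone. Then, for tubular $u$,
$$q(u)=\int_R^\infty\Big(\|\partial_r\hat u\|^2-\frac{\|\hat u\|^2}{4r^2}+\frac{\mathfrak k(\hat u)+\mathfrak e_r(\hat u)}{r^2}+T_r(\hat u)\Big)dr, \tag{4}$$
where the Hermitian form $\mathfrak e_r$ satisfies
$$|\mathfrak e_r(\Phi_1,\Phi_2)|\le C\int\frac{|t|}{r}\,(|\nabla_s\Phi_1|+|\Phi_1|)(|\nabla_s\Phi_2|+|\Phi_2|)\,ds\,dt \tag{5}$$
with $C$ independent of small $\delta$.

On the subspace $\{g\in H_0^1(\Sigma):g\perp\phi_1,\dots,\phi_M\}$ one has $\mathfrak k(g)\ge\lambda_{M+1}\|g\|^2$, and hence $\|g\|_{H^1}^2\le C\mathfrak k(g)$. Choose $\epsilon_0\in(0,\frac12]$ so that, on this subspace,
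$$\mathfrak k(g)-\epsilon_0\|g\|_{H^1}^2\ge\tfrac12\lambda_{M+1}\|g\|^2. \tag{6}$$
Now fix $\delta$ so small that $|\mathfrak e_r(\Phi)|\le\epsilon_0(\|\nabla_s\Phi\|^2+\|\Phi\|^2)$.

### 2.2. Three estimates on a slice

Let $\Phi=\hat u(r,\cdot,\cdot)$ with $u$ tubular and $r$ large, and put $g=\int\Phi\psi\,dt$. Then
$$\|\Phi-g\otimes\psi\|^2\le CT_r(\Phi), \tag{7}$$
$$\|\Phi\|^2_{L^2((\Sigma'\setminus\Sigma)\times\mathbb R)}\le C\big(T_r(\Phi)+r^{-2}\|\nabla_s\Phi\|^2\big), \tag{8}$$
$$\|\Phi\|^2_{L^2(\partial\Sigma\times\mathbb R)}\le Cr\big(T_r(\Phi)+r^{-2}\|\nabla_s\Phi\|^2\big). \tag{9}$$

Estimate (7) follows from $\mathfrak t_{r,s}\ge\mathfrak t$ and the spectral gap of $\mathfrak t$.

By the last part of (3), $T_r(\Phi)$ controls the squared norm of $\Phi$ on the part of the collar at distance at least $C/r$ from $\Sigma$. Apply, in the collar variable and with $h$ a large fixed multiple of $1/r$, the elementary inequalities
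$$\int_0^h|\varphi|^2\le2\int_h^{2h}|\varphi|^2+2h^2\int_0^{2h}|\varphi'|^2,\qquad |\varphi(0)|^2\le\frac2h\int_0^h|\varphi|^2+2h\int_0^h|\varphi'|^2 .$$
The first gives (8), and the second then gives (9). These two estimates are the source of the Dirichlet condition in $\mathcal K$.

### 2.3. Weighted spaces

Choose real functions $\chi_1,\chi_2$, homogeneous of degree $0$ and Lipschitz on the sphere, with $\chi_1^2+\chi_2^2=1$. We require that $\operatorname{supp}\chi_1\subset\mathcal T\cup\{0\}$ and that $\chi_1=1$ on a conical neighbourhood of $\{s\in\Sigma,\ |t|\le\delta r/2\}$. On $\operatorname{supp}\chi_2$ one has $d_S\ge c|x|$. Hence, for $R$ large,
$$q(\chi_2u)\ge c\|\chi_2u\|^2,\qquad u\in\mathcal D_R. \tag{10}$$
In case (A), simply $\chi_2u=0$.

By (4), (10) and IMS, $q(u)\ge-C\|u/r\|^2$ on $\mathcal D_R$. A further IMS partition in $r$ and the semiboundedness of $q$ extend this to all of $\mathcal D$. So, for $C_0$ large,
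$$\|u\|_*^2:=q(u)+C_0\|u/r\|^2\ge\|u/r\|^2,\qquad |q(u,v)|\le C\|u\|_*\|v\|_* .$$
By (4), we may also assume that for tubular $u$
$$\|u\|_*^2\asymp\int_R^\infty\mathcal E_r(u)\,dr,\qquad \mathcal E_r(u):=\|\partial_r\hat u\|^2+\frac{\|\nabla_s\hat u\|^2+\|\hat u\|^2}{r^2}+T_r(\hat u). \tag{11}$$

If $\chi$ is real and $|\chi|+r|\nabla\chi|\le1$, then $\|\chi u\|_*\le C\|u\|_*$. This follows from IMS for the pair $\chi/2$, $(1-\chi^2/4)^{1/2}$.

Take a partition $\sum_{l\ge0}\zeta_l(r)^2=1$, where $\zeta_l$ is supported in $[2^{l-1},2^{l+1}]$ and $|\zeta_l'|\le C/r$. For $\beta\in\mathbb R$, let $\mathcal H_\beta$ be the Hilbert space of functions $u$ with all $\zeta_lu\in\mathcal D$ and
$$\|u\|_\beta^2:=\sum_l4^{\beta l}\|\zeta_lu\|_*^2<\infty .$$
IMS, the multiplier bound and the locality of $q$ give the following facts.

* $\mathcal D_c$ is dense in $\mathcal H_\beta$, and $\|u\|_\beta\asymp\|r^\beta u\|_*$ on $\mathcal D_c$. Thus $\|\cdot\|_*$ extends to an equivalent norm on $\mathcal H_0$, and $\mathcal D=\mathcal H_0\cap L^2$.
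* $q$ extends to a bounded form on $\mathcal H_\beta\times\mathcal H_{-\beta}$. Identity (1) extends by density to $u\in\mathcal H_\beta$ whenever $|\chi|+r|\nabla\chi|\le Cr^\beta$.

Let $\mathcal H_\beta^R$ be the subspace of functions vanishing for $r\le R$. Let $\mathcal F_\beta$ be the space of $f\in H^1_{\rm loc}([R,\infty);\mathbb C^M)$ with $f(R)=0$ and
$$\|f\|_\beta^2:=\int_R^\infty r^{2\beta}\big(|f'|^2+r^{-2}|f|^2\big)dr<\infty .$$
The effective differential expression and its form are
$$h_0=-\frac{d^2}{dr^2}+\frac{\operatorname{diag}(\lambda_j-\frac14)}{r^2},\qquad q_0(f)=\sum_{j\le M}\int_R^\infty\Big(|f_j'|^2+\frac{\lambda_j-\frac14}{r^2}|f_j|^2\Big)dr .$$
Under the substitution $f(r)=r^{1/2}F(x)$, $x=\ln r$,
$$q_0(f)=\sum_j\int\big(|F_j'|^2+\lambda_j|F_j|^2\big)dx,\qquad \|f\|_\beta^2\asymp\int e^{2\beta x}\big(|F'|^2+|F|^2\big)dx. \tag{12}$$

### 2.4. The reduction

Take a real $\eta\in C_c^\infty(-\delta/2,\delta/2)$ equal to $1$ near $0$. Let $\psi_r$ be the $L^2$-normalization of $\eta(t/r)\psi(t)$. The decay of $\psi$ and the one-dimensional version of (1) give
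$$\|\psi_r-\psi\|+\|\partial_r\psi_r\|+\mathfrak t(\psi_r)=O(e^{-cr}),\qquad \|t\psi_r\|=O(1). \tag{13}$$
Put $\Psi_j(r)=\phi_j\otimes\psi_r$. Define an isometry $J$ on $L^2((R,\infty);\mathbb C^M)$ and its adjoint $P$ by
$$\widehat{Jf}=\sum_{j\le M}f_j(r)\Psi_j(r),\qquad (Pu)_j(r)=\langle\hat u(r),\Psi_j(r)\rangle ,$$
with $Jf=0$ outside $\mathcal T\cap\{r>R\}$. Both maps commute with multiplication by functions of $r$, and $PJ=I$.

**Proposition 3.** *For $R$ large enough, the following statements hold.*

**(a)** *The maps $J:\mathcal F_\beta\to\mathcal H_\beta^R$ and $P:\mathcal H_\beta^R\to\mathcal F_\beta$ are bounded for every $\beta$.*

**(b)** *For $f\in\mathcal F_0$ and $u\in\mathcal D_R$ of bounded support,*
$$q(Jf,u)=q_0(f,Pu)+B(f,u),\qquad |B(f,u)|\le C\|f\|_{-1/4}\|u\|_{-1/4}.$$

**(c)** *There is $c_1>0$ such that $q(w)\ge c_1\|w\|_*^2$ for all $w\in\mathcal H_0^R$ with $Pw=0$.*

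By density, $B$ extends to $\mathcal F_{-1/4}\times\mathcal H^R_{-1/4}$, and the identity in (b) holds on $\mathcal F_\beta\times\mathcal H^R_{-\beta}$ for $|\beta|\le\frac14$. The form $(f,g)\mapsto B(f,Jg)$ is Hermitian.

*Proof.* It suffices to treat functions of bounded support.

**(a)** We have $Jf\in\mathcal D$, because $\phi_j\in H_0^1(\Sigma)$ and $d_S=|t|$ over $\Sigma$. In case (A), approximate $\psi$ in $H^1$ by functions from $C_c^\infty(-\frac12,\frac12)$.

By (3) and (13), $\mathcal E_r(Jf)\le C(|f'|^2+r^{-2}|f|^2)$. Also $Pu=P(\chi_1u)$ and
$$|(Pu)'|^2+r^{-2}|Pu|^2\le C\mathcal E_r(\chi_1u).$$
Now (11) proves the case $\beta=0$. The general case follows by commuting with $r^\beta$.

**(b)** Since $\chi_1=1$ near the support of $Jf$, we may replace $u$ by $\chi_1u$ and assume that $u$ is tubular. Polarize (4) and compare the integrand with that of $q_0(f,Pu)$. The terms with $-1/(4r^2)$ agree. Four terms remain.

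*The radial term.* Since $(Pu)_j'=\langle\partial_r\hat u,\Psi_j\rangle+\langle\hat u,\partial_r\Psi_j\rangle$, estimate (13) gives
$$\big|\langle\partial_r\widehat{Jf},\partial_r\hat u\rangle-f'\cdot\overline{(Pu)'}\big|\le Ce^{-cr}(|f|+|f'|)\,\mathcal E_r(u)^{1/2}.$$

*The transverse term.* We have $T_r(\widehat{Jf})=|f|^2\mathfrak t(\psi_r)$. The Cauchy–Schwarz inequality for $T_r\ge0$ gives
$$|T_r(\widehat{Jf},\hat u)|\le Ce^{-cr}|f|\,\mathcal E_r(u)^{1/2}.$$

*The error term.* By (5) and (13),
$$r^{-2}|\mathfrak e_r(\widehat{Jf},\hat u)|\le Cr^{-2}|f|\,\mathcal E_r(u)^{1/2}.$$

*The angular term.* By elliptic regularity $\phi_j\in H^2(\Sigma)$, so its outward conormal derivative $\partial_{\rm out}\phi_j$ lies in $L^2(\partial\Sigma)$. Green's formula gives
$$\mathfrak k(\Psi_j,\hat u)=\lambda_j\overline{(Pu)_j}+\int_{\partial\Sigma\times\mathbb R}(\partial_{\rm out}\phi_j)\,\psi_r\,\overline{\hat u}.$$
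By (9), the boundary integrals contribute at most $Cr^{-3/2}|f|\,\mathcal E_r(u)^{1/2}$ to the integrand.

Altogether,
$$|B(f,u)|\le C\int_R^\infty r^{-1/2}\big(|f'|+r^{-1}|f|\big)\mathcal E_r(u)^{1/2}\,dr .$$
The Cauchy–Schwarz inequality and (11), applied to $r^{-1/4}u$, prove (b).

**(c)** Put $Z_r=\{(s,t):s\notin\Sigma\text{ or }|t|\ge\delta r/2\}$. The function $|\nabla\chi_1|^2+|\nabla\chi_2|^2$ is at most $C_1r^{-2}$ for $r>R$, and in $\mathcal T$ it vanishes unless $(s,t)\in Z_r$.

We claim that, for all large $r$, every slice $\Phi$ orthogonal to $\Psi_1(r),\dots,\Psi_M(r)$ satisfies
$$\mathfrak k(\Phi)-\epsilon_0\big(\|\nabla_s\Phi\|^2+\|\Phi\|^2\big)+r^2T_r(\Phi)-C_1\|1_{Z_r}\Phi\|^2\ge\tfrac14\lambda_{M+1}\|\Phi\|^2. \tag{14}$$

Otherwise there are $r_l\to\infty$ and normalized $\Phi_l$ violating (14). Then $\|\nabla_s\Phi_l\|$ and $r_l^2T_{r_l}(\Phi_l)$ are bounded. The functions $g_l=\int\Phi_l\psi\,dt$ are bounded in $H_0^1(\Sigma')$. Along a subsequence they converge to some $g$, weakly in $H^1$ and strongly in $L^2$.

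By (7), $\Phi_l\to g\otimes\psi$ in $L^2$. By (8), $g$ vanishes outside $\Sigma$, so $g\in H^1_0(\Sigma)$. It follows that $\|g\|=1$, that $g\perp\phi_1,\dots,\phi_M$, and that $\|1_{Z_{r_l}}\Phi_l\|\to0$. Since $\|\nabla g\|\le\liminf\|\nabla_s\Phi_l\|$, we obtain
$$\mathfrak k(g)-\epsilon_0\|g\|_{H^1}^2\le\tfrac14\lambda_{M+1}.$$
This contradicts (6) and proves (14).

Now let $Pw=0$, and apply IMS with $\chi_1,\chi_2$. Distribute the localization error using $|w|^2=|\chi_1w|^2+|\chi_2w|^2$. In (4) for $\chi_1w$, the first two terms have a nonnegative total integral by Hardy's inequality. So (14) and (10) give, for $R$ large,
$$q(w)\ge\tfrac14\lambda_{M+1}\|\chi_1w/r\|^2+(c-C_1R^{-2})\|\chi_2w\|^2\ge c\|w/r\|^2 .$$
Hence $\|w\|_*^2\le Cq(w)$. ∎

Fix such an $R$. Fix also a smooth function $\theta_1$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Write $\theta_\rho=\theta_1(r/\rho)$.

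## 3. The upper bound and the essential spectrum

**Proposition 4.** *For $0<E<1$ one has $N(E)\le k_S|\ln E|+C$. Moreover, $\sigma_{\rm ess}(H)=[0,\infty)$.*

*Proof.* By the min-max principle, it suffices to make $q(u)+E\|u\|^2$ nonnegative by imposing at most $k_S|\ln E|+C$ linear conditions on $u$.

Let $u_1\in\mathcal D_R$, and write $u_1=Jf+w$ with $f=Pu_1$. Then $Pw=0$, so
$$q(u_1)=q_0(f)+B(f,Jf)+2\operatorname{Re}B(f,w)+q(w).$$
By Proposition 3,
$$q(u_1)\ge q_0(f)-C\|f\|_{-1/4}^2+\tfrac12c_1\|w\|_*^2,\qquad \|u_1\|\ge\|f\|. \tag{15}$$

Let $R_1\ge R$ be large. Choose functions $\omega_0,\omega_1$ of $r$ such that $\omega_0^2+\omega_1^2=1$, $\omega_1=0$ for $r\le R_1$, $\omega_0$ has bounded support, and
$$G:=|\nabla\omega_0|^2+|\nabla\omega_1|^2\le\tfrac14c_1r^{-2}.$$
Slowly varying functions of $\ln r$ have these properties. With $u_i=\omega_iu$, IMS gives
$$q(u)=\sum_{i=0,1}\Big(q(u_i)-\int G|u_i|^2\Big).$$

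By Rellich's theorem, the term with $i=0$ is nonnegative after finitely many linear conditions, independent of $E$.

For $i=1$, use (15) and $|u_1|^2\le2|Jf|^2+2|w|^2$, and recall that $G$ has bounded support. In the variables (12), with $x_0=\ln R_1$, the quantity $q(u_1)-\int G|u_1|^2+E\|u_1\|^2$ is at least
$$\sum_{j\le M}\int_{x_0}^\infty\Big((1-C_2e^{-x/2})|F_j'|^2+\big(Ee^{2x}-\nu_j^2-C_3e^{-x/2}\big)|F_j|^2\Big)dx. \tag{16}$$
The constant $C_2$ comes only from (15), so it does not depend on $R_1$. We take $R_1$ so large that $C_2e^{-x_0/2}\le\frac12$.

*Channels with $\nu_j>0$.* Choose $C_4$ so that
$$(1-C_2e^{-x/2})(\nu_j+C_4e^{-x/2})^2\ge\nu_j^2+C_3e^{-x/2}\qquad(x\ge x_0).$$
Define $x_{l+1}=x_l+\pi/(\nu_j+C_4e^{-x_l/2})$. Then $x_l\ge x_0+cl$, and therefore $x_l=\pi l/\nu_j+O(1)$.

If $F_j(x_l)=F_j(x_{l+1})=0$, the integral over $(x_l,x_{l+1})$ is nonnegative by Poincaré's inequality. For $x\ge\frac12|\ln E|+C$, the integrand itself is nonnegative. So $\frac{\nu_j}{2\pi}|\ln E|+C$ conditions suffice for this channel.

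*Channels with $\nu_j=0$.* Choose $x_*\ge x_0$ with $C_3e^{-x/2}\le\frac18(x-x_*)^{-2}$ for all $x>x_*$. Require $F_j$ to vanish on a fixed, sufficiently fine partition of $[x_0,x_*]$. Poincaré's inequality on the pieces and Hardy's inequality on $(x_*,\infty)$ make the integral nonnegative.

This proves the bound on $N(E)$. In particular, $\sigma_{\rm ess}(H)\subset[0,\infty)$.

For the reverse inclusion, apply Proposition 3 with $M$ replaced by $\max(M,1)$. Fix $p\ge0$ and a normalized $\zeta\in C_c^\infty(1,2)$, and set
$$f=\rho^{-1/2}e^{ipr}\zeta(r/\rho)\,(1,0,\dots,0).$$
As $\rho\to\infty$, both $\|(h_0-p^2)f\|$ and $\|f\|_{-1/4}$ tend to zero. Applying (b) to $\theta_Rv$ gives
$$|q(Jf,v)-p^2\langle Jf,v\rangle|\le o(1)\,(\|v\|+\|v\|_*),\qquad v\in\mathcal D.$$
If $p^2\notin\sigma(H)$, the choice $v=(H-p^2)^{-1}Jf$ yields $1\le o(1)$. Hence $[0,\infty)\subset\sigma(H)$. ∎

This proves Theorem 1 when $m=0$. From now on $m\ge1$.

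## 4. Solutions at the threshold

Let $\mathcal Z$ be the $2M$-dimensional space of solutions of $h_0z=0$ on $(0,\infty)$, with a fixed norm $\|z\|_{\mathcal Z}$. Put $\theta=\theta_{2R}$. Fix
$$0<\beta\le\tfrac14\qquad\text{with}\qquad\beta^2\|\nabla r\|_\infty^2\le c_1/2 .$$
In the variables (12), the components of $z\in\mathcal Z$ are trigonometric or affine functions of $x$. So $\theta z\in\mathcal F_{-\beta}$ always, while $\theta z\in\mathcal F_\beta$ only for $z=0$.

**Lemma 5.** *Let $u\in\mathcal H_{-\beta}$ satisfy $|q(u,v)|\le A\|v\|_{-\beta}$ for all $v\in\mathcal H_\beta$. Then $u=J\theta z+\tilde u$ with unique $z\in\mathcal Z$ and $\tilde u\in\mathcal H_\beta$, and*
$$\|z\|_{\mathcal Z}+\|\tilde u\|_\beta\le CA_1,\qquad A_1:=A+\|r^{-1-\beta}u\| .$$

*Proof.* Uniqueness follows by applying $P$.

Identity (1) with $\chi=r^{-\beta}$ gives
$$\|u\|_{-\beta}^2\le C\big(A\|u\|_{-\beta}+\|r^{-1-\beta}u\|^2\big),$$
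so $\|u\|_{-\beta}\le CA_1$. Since $1-\theta$ has bounded support, $\|(1-\theta)u\|_\beta\le CA_1$. Therefore
$$|q(\theta u,v)|\le CA_1\|v\|_{-\beta},\qquad v\in\mathcal H_\beta. \tag{17}$$
Write $\theta u=Jf+w$ with $f=P\theta u$. Then $Pw=0$ and $\|f\|_{-\beta}+\|w\|_{-\beta}\le CA_1$.

*The component $f$.* By (17) and Proposition 3(a),(b),
$$|q_0(f,g)|\le CA_1\|g\|_{-\beta},\qquad g\in C_c^\infty((R,\infty);\mathbb C^M).$$
By (12) and the Riesz representation theorem, each component satisfies, in the sense of distributions,
$$-F_j''-\nu_j^2F_j=G_0+G_1',\qquad \|e^{\beta x}G_0\|+\|e^{\beta x}G_1\|\le CA_1 .$$
A particular solution is
$$\tilde F_j(x)=\int_0^\infty\Big(-\frac{\sin\nu_jy}{\nu_j}\,G_0(x+y)+\cos(\nu_jy)\,G_1(x+y)\Big)dy,$$
where $\nu_j^{-1}\sin\nu_jy$ means $y$ if $\nu_j=0$. Its derivative is
$$\tilde F_j'(x)=-G_1(x)+\int_0^\infty\big(\cos(\nu_jy)\,G_0(x+y)+\nu_j\sin(\nu_jy)\,G_1(x+y)\big)dy.$$
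Since $(1+y)e^{-\beta y}$ is integrable, Young's inequality gives $\|e^{\beta x}\tilde F_j\|+\|e^{\beta x}\tilde F_j'\|\le CA_1$. Hence $z=f-r^{1/2}\tilde F(\ln r)$ extends to an element of $\mathcal Z$, and
$$\|z\|_{\mathcal Z}+\|f-\theta z\|_\beta\le CA_1 .$$

*The component $w$.* If $v\in\mathcal H_\beta^R$ and $Pv=0$, then $q(w,v)=q(\theta u,v)-B(f,v)$. Thus $|q(w,v)|\le CA_1\|v\|_{-\beta}$.

For $\rho>1$, put $\omega=\min(r^\beta,\rho^{2\beta}r^{-\beta})$ and take $v=\omega^2w$. Then $v\in\mathcal H_\beta^R$, $Pv=0$, and $\|v\|_{-\beta}\le C\|\omega w\|_*$ uniformly in $\rho$. Proposition 3(c) and (1) give
$$c_1\|\omega w\|_*^2\le q(\omega w)\le CA_1\|\omega w\|_*+\beta^2\|\nabla r\|_\infty^2\|\omega w/r\|^2 .$$
By the choice of $\beta$, the last term is absorbed by the left side. Letting $\rho\to\infty$ gives $\|w\|_\beta\le CA_1$.

Finally, set $\tilde u=(1-\theta)u+J(f-\theta z)+w$. ∎

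Let
$$\mathcal N=\{u\in\mathcal H_{-\beta}:q(u,v)=0\text{ for all }v\in\mathcal H_\beta\}$$
be the space of zero-energy solutions. By Lemma 5, each $u\in\mathcal N$ has a leading part $z\in\mathcal Z$. Let $\mathcal L\subset\mathcal Z$ be the space of these leading parts.

With $\gamma_{\rm E}$ denoting Euler's constant, set
$$\xi_j(r)=\begin{cases}\nu_j^{-1/2}\,\dfrac{\Gamma(-i\nu_j)}{|\Gamma(i\nu_j)|}\,r^{1/2}(r/2)^{i\nu_j},&j\le m,\\[2ex] r^{1/2}\big(1+i(\ln(r/2)+\gamma_{\rm E})\big),&m<j\le M.\end{cases}$$
Every $z\in\mathcal Z$ can be written uniquely as $z_j=a_j\bar\xi_j+b_j\xi_j$ with $a,b\in\mathbb C^M$. The Wronskian $[z,y]=z'\cdot\bar y-z\cdot\bar y'$ is independent of $r$, and direct computation gives
$$[z,z]=2i\big(|b|^2-|a|^2\big). \tag{18}$$

**Proposition 6.** *The Wronskian vanishes on $\mathcal L\times\mathcal L$, and there is a unitary $M\times M$ matrix $U$ such that $\mathcal L=\{z:a=Ub\}$.*

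*Proof.* Let $\mathcal A$ map $u\in\mathcal H_\beta$ to the functional $q(u,\cdot)$ in the antidual of $\mathcal H_{-\beta}$. For such $u$, Lemma 5 applies with $z=0$ and gives
$$\|u\|_\beta\le C\big(\|\mathcal Au\|+\|r^{-1-\beta}u\|\big).$$
The map $u\mapsto r^{-1-\beta}u$ is compact from $\mathcal H_\beta$ to $L^2$, by Rellich's theorem and the bound $\|r^{\beta-1}u\|\le C\|u\|_\beta$. Hence $\mathcal A$ has closed range. This range therefore consists exactly of the functionals that vanish on $\mathcal N$.

For $z\in\mathcal Z$, define
$$Q_z(v)=\langle h_0(\theta z),Pv\rangle+B(\theta z,\theta_Rv).$$
Since $h_0(\theta z)$ has compact support, $Q_z$ is bounded on $\mathcal H_{-\beta}$. By Proposition 3(b), $Q_z(v)=q(J\theta z,v)$ for $v\in\mathcal H_\beta$. So $J\theta z+\tilde u\in\mathcal N$ if and only if $Q_z+\mathcal A\tilde u=0$. Consequently
$$z\in\mathcal L\iff Q_z\text{ vanishes on }\mathcal N. \tag{19}$$

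Let $v=J\theta y+\tilde v\in\mathcal N$. Evaluating $Q_y+\mathcal A\tilde v=0$ at $J\theta z$ gives
$$Q_z(\tilde v)=q(J\theta z,\tilde v)=-\overline{Q_y(J\theta z)}.$$
Since $B(\cdot,J\cdot)$ is Hermitian,
$$Q_z(v)=Q_z(J\theta y)-\overline{Q_y(J\theta z)}=\langle h_0(\theta z),\theta y\rangle-\langle\theta z,h_0(\theta y)\rangle=-[z,y].$$

By (19), $\mathcal L$ equals its own orthogonal complement for the Wronskian, which is nondegenerate by (18). Thus $\dim\mathcal L=M$, and $|a|=|b|$ on $\mathcal L$. So $\mathcal L$ is the graph of a unitary matrix. ∎

Fix a linear map $z\mapsto u_z=J\theta z+\tilde u_z$ from $\mathcal L$ to $\mathcal N$. Since $\mathcal L$ is finite-dimensional, $\|\tilde u_z\|_\beta\le C\|z\|_{\mathcal Z}$.

## 5. The secular equation and quasimodes

### 5.1. Counting the roots

The unitary family $U^{-1}D(\tau)$ is real-analytic. Its eigenvalues $e^{i\vartheta_l(\tau)}$ and normalized eigenvectors $y_l(\tau)$ can therefore be chosen analytic [7, Chapter II]. Differentiation gives $\vartheta_l'=\langle-iD^*D'y_l,y_l\rangle$, where
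$$-iD^*D'=\operatorname{diag}\Big(\nu_1,\dots,\nu_m,\frac4{\tau^2+4},\dots,\frac4{\tau^2+4}\Big)>0 .$$
So each $\vartheta_l$ is strictly increasing. Taking the trace gives $\sum_l\vartheta_l(\tau)=2\pi k_S\tau+O(1)$.

The roots, with multiplicity, are the solutions of $\vartheta_l(\tau)\in2\pi\mathbb Z$. There are $k_S\tau+O(1)$ of them in $(0,\tau]$. Equivalently,
$$\tau_n=n/k_S+O(1). \tag{20}$$

### 5.2. Model eigenfunctions

Let $\tau\ge1$, $k=e^{-\tau/2}$ and $\mathbf c\in\mathbb C^M$. Define
$$f_j(r)=\mathbf c_j\,r^{1/2}K_{i\nu_j}(kr), \tag{21}$$
where $K_{i\nu}$ is the Macdonald function. Then $(h_0+k^2)f=0$, and $f$ decays exponentially. We use the standard expansions at $y=0$, which may be differentiated:
$$K_{i\nu}(y)=\tfrac12\big(\Gamma(i\nu)(y/2)^{-i\nu}+\Gamma(-i\nu)(y/2)^{i\nu}\big)+O(y^2)\qquad(\nu>0),$$
$$K_0(y)=-\ln(y/2)-\gamma_{\rm E}+O(y^2|\ln y|).$$

The leading terms of $f$ form an element $z=z_f\in\mathcal Z$, namely
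$$z_j=\begin{cases}\tfrac12\mathbf c_j\nu_j^{1/2}|\Gamma(i\nu_j)|\big(e^{i\nu_j\tau/2}\bar\xi_j+e^{-i\nu_j\tau/2}\xi_j\big),&j\le m,\\[1ex] \tfrac14\mathbf c_j\big((\tau-2i)\bar\xi_j+(\tau+2i)\xi_j\big),&j>m.\end{cases}$$
Thus $a=D(\tau)b$, and $\mathbf c\mapsto b$ is bijective. The functions (21) with $z_f\in\mathcal L$ therefore form a space $\mathcal V_\tau$ of dimension $\dim\ker(D(\tau)-U)$.

These spaces are mutually orthogonal in $L^2((0,\infty);\mathbb C^M)$. Indeed, for $f\in\mathcal V_\tau$ and $g\in\mathcal V_{\tau'}$, Green's formula and Proposition 6 give
$$(e^{-\tau'}-e^{-\tau})\langle f,g\rangle=\lim_{r\to0}\,(f'\cdot\bar g-f\cdot\bar g')=[z_f,z_g]=0 .$$

For $|\mathbf c|=1$, the expansions and scaling give $\|f\|\asymp k^{-1}$, $\|z\|_{\mathcal Z}\le C\tau$, and
$$\begin{aligned}|f|+r|f'|&\le C\tau r^{1/2}&&(r\ge1),\\ |f-z|+r|f'-z'|&\le C\tau r^{1/2}(kr)^2&&(1\le r\le1/k),\\ \|f\|_{L^2(0,\rho)}&\le C\tau\rho&&(\rho\ge1).\end{aligned} \tag{22}$$

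### 5.3. Quasimodes

Set $\gamma=\beta/4$. Below, $Jf$ means $J$ applied to the restriction of $f$ to $(R,\infty)$.

**Lemma 7.** *For large $\tau$ and $f\in\mathcal V_\tau$, there is $u\in\mathcal D$ such that*
$$\|u-Jf\|+\|f\|_{L^2(0,R)}\le C\tau k^\gamma\|f\| \tag{23}$$
*and, for all $v\in\operatorname{dom}H$,*
$$|\langle u,(H+k^2)v\rangle|\le C\tau k^\gamma\|f\|\big(\|Hv\|+k^2\|v\|\big). \tag{24}$$

*Proof.* Normalize $|\mathbf c|=1$, and put $z=z_f$ and $\rho=k^{\gamma-1}$. Then
$$\rho\asymp k^\gamma\|f\|,\qquad (k\rho)^2=k^{2\gamma},\qquad \rho^{-1/4}\le\rho^{-\beta}\le k^{2\gamma}.$$
For large $\tau$ we have $32R\le\rho\le1/(2k)$. Define
$$u=(1-\theta_\rho)u_z+J(\theta_\rho f).$$
By (22) and $\|\tilde u_z/r\|\le C\tau$, both $u_z$ and $Jf$ have $L^2$ norm at most $C\tau\rho$ on $\{r\le2\rho\}$. Together with the last line of (22), this proves (23).

For (24), put $Y=\|Hv\|+k^2\|v\|$. We must bound $|q(u,v)+k^2\langle u,v\rangle|$ by $C\tau\rho Y$. Split $v=v_0+v_1$ with $v_1=\theta_{\rho/4}v$.

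*Inner part.* The function $v_0$ is supported in $\{r\le\rho/2\}$, where $u=u_z$. Therefore
$$q(u,v_0)=0,\qquad k^2|\langle u,v_0\rangle|\le C\tau\rho Y .$$

*Outer part.* By (1),
$$\|v_1\|_*^2\le\|Hv\|\,\|v\|+C\rho^{-2}\|v\|^2\le Ck^{-2-2\gamma}Y^2 .$$
Hence $k^{2\gamma}\|v_1\|_*\le C\rho Y$.

On the support of $v_1$ we have $u=Jg+u^\sharp$, where
$$g=\theta_{\rho/8}f,\qquad u^\sharp=\theta_{\rho/8}(1-\theta_\rho)\big(J(z-f)+\tilde u_z\big).$$
The function $u^\sharp$ is supported in $\{\rho/8\le r\le2\rho\}$. By (22) and Proposition 3(a),
$$\|u^\sharp\|_*\le C\tau\big((k\rho)^2+\rho^{-\beta}\big)\le C\tau k^{2\gamma},\qquad\|u^\sharp\|\le2\rho\|u^\sharp\|_* .$$
Thus $|q(u^\sharp,v_1)|+k^2|\langle u^\sharp,v_1\rangle|\le C\tau\rho Y$.

Finally, $(h_0+k^2)g=0$ on the support of $Pv_1$. So Proposition 3(b) and (22) give
$$|q(Jg,v_1)+k^2\langle Jg,v_1\rangle|=|B(g,v_1)|\le C\tau\rho^{-1/4}\|v_1\|_*\le C\tau\rho Y .$$
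Adding these estimates proves (24). ∎

## 6. Proof of the main results

### Proof of Theorem 1

For all large $n$, choose $f^{(n)}\in\mathcal V_{\tau_n}$ forming an orthonormal system. This is possible by §5.2. Let $u_n$ be given by Lemma 7, and put
$$k_n=e^{-\tau_n/2},\qquad \eta_n=(\tau_nk_n^\gamma)^{1/2}.$$
By (20), $\eta_n$ tends to zero exponentially.

**Step 1: spectral localization.** Let $\Pi_n$ be the spectral projection of $H$ for $\{\lambda:|\lambda+k_n^2|\le\eta_nk_n^2\}$. Define, by the functional calculus,
$$v=(H+k_n^2)^{-1}(1-\Pi_n)u_n .$$
Then
$$\langle u_n,(H+k_n^2)v\rangle=\|(1-\Pi_n)u_n\|^2,\qquad \|Hv\|+k_n^2\|v\|\le(1+2/\eta_n)\|(1-\Pi_n)u_n\|.$$
So (24) gives $\|(1-\Pi_n)u_n\|\le C\eta_n$.

**Step 2: linear independence.** The vectors
$$\mathbf f_n=\big(f^{(n)}|_{(0,R)},\ Jf^{(n)}\big)\in L^2((0,R);\mathbb C^M)\oplus L^2(\mathbb R^d)$$
are orthonormal. By (23) and Step 1, there is $n_1$ such that
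$$\sum_{n\ge n_1}\|\mathbf f_n-(0,\Pi_nu_n)\|^2<1 .$$
Suppose a finite combination $\sum_{n\ge n_1}c_n\Pi_nu_n$ vanished, with $\sum|c_n|^2=1$. The Cauchy–Schwarz inequality would give $1=\|\sum c_n\mathbf f_n\|<1$. Hence the vectors $\Pi_nu_n$, $n\ge n_1$, are linearly independent.

**Step 3: matching.** Put $\ell_i=\ln(1/E_i)$ and $\tau_n^\pm=\tau_n\pm e^{-\gamma\tau_n/5}$. After increasing $n_1$, both sequences $\tau_n^\pm$ are nondecreasing for $n\ge n_1$, and $\Pi_nu_n$ is a combination of eigenvectors with $\ell_i\in[\tau_n^-,\tau_n^+]$. By Step 2,
$$\#\{i:\tau_n^-\le\ell_i\le\tau_{n'}^+\}\ge n'-n+1,\qquad n'\ge n\ge n_1. \tag{25}$$
Define the integers
$$I_n^-=\#\{i:\ell_i<\tau_n^-\}-(n-1),\qquad I_n^+=\#\{i:\ell_i\le\tau_n^+\}-n .$$
Inequality (25) says that $I_n^-\le I_{n'}^+$ whenever $n'\ge n\ge n_1$.

By Proposition 4 and (20), the sequence $I_n^-$ is bounded above. Let $n_0$ be its maximum over $n\ge n_1$, attained at $n_2$. Then
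$$I_n^-\le n_0\le I_n^+\qquad\text{for all }n\ge n_2 .$$
Thus fewer than $n+n_0$ of the $\ell_i$ are smaller than $\tau_n^-$, while at least $n+n_0$ of them are at most $\tau_n^+$. Therefore
$$\tau_n^-\le\ell_{n+n_0}\le\tau_n^+ .$$
Together with (20), this proves (ii).

It also gives $\ell_n=n/k_S+O(1)$, which is equivalent to $N(E)=k_S|\ln E|+O(1)$. With Proposition 4, this proves (i). ∎

### Proof of Corollary 2

If $\lambda_2>0$, then $M=1$ and the secular equation is $e^{i\nu_1\tau}=U$. So $\tau_n=2\pi n/\nu_1+\text{const}$, and the claim follows from Theorem 1(ii).

Otherwise, write $U$ in blocks according to $\mathbb C^M=\mathbb C\oplus\mathbb C^{M-1}$, and put $\zeta=(\tau-2i)/(\tau+2i)$. For large $\tau$, the number $\zeta$ is not an eigenvalue of $U_{22}$. The large roots therefore have multiplicity one and are the solutions of
$$e^{i\nu_1\tau}=\Theta(\zeta),\qquad\Theta(\zeta)=U_{11}+U_{12}(\zeta-U_{22})^{-1}U_{21}.$$
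With $y=(\zeta-U_{22})^{-1}U_{21}$, the matrix $U$ maps $(1,y)$ to $(\Theta(\zeta),\zeta y)$. By unitarity, $|\Theta|=1$ on the unit circle outside a finite set. Being rational, $\Theta$ is therefore analytic at $\zeta=1$.

Thus $\Theta(\zeta)=e^{i\varphi(1/\tau)}$, with $\varphi$ real-valued and analytic near $0$. The function $\nu_1\tau-\varphi(1/\tau)$ is strictly increasing for large $\tau$, so
$$\nu_1\tau_n=2\pi n+\text{const}+O(1/n).$$
Theorem 1(ii) completes the proof. ∎

## References

1. J. Behrndt, P. Exner, V. Lotoreichik, *Schrödinger operators with δ-interactions supported on conical surfaces*, J. Phys. A 47 (2014), 355202.
2. M. Dauge, T. Ourmières-Bonafos, N. Raymond, *Spectral asymptotics of the Dirichlet Laplacian in a conical layer*, Commun. Pure Appl. Anal. 14 (2015); arXiv:1411.6383.
3. S. Egger, J. Kerner, K. Pankrashkin, *Discrete spectrum of Schrödinger operators with potentials concentrated near conical surfaces*, Lett. Math. Phys. 110 (2020); arXiv:1908.02554.
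4. P. Exner, H. Kovařík, *Quantum Waveguides*, Springer, 2015.
5. P. Exner, M. Tater, *Spectrum of Dirichlet Laplacian in a conical layer*, J. Phys. A 43 (2010); arXiv:1006.0137.
6. A. Hassell, S. Marshall, *Eigenvalues of Schrödinger operators with potential asymptotically homogeneous of degree −2*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0510617.
7. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
8. W. Kirsch, B. Simon, *Corrections to the classical behavior of the number of bound states of Schrödinger operators*, Ann. Phys. 183 (1988), 122–130.
9. T. Kottos, U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Phys. 274 (1999), 76–124.
10. V. Lotoreichik, T. Ourmières-Bonafos, *On the bound states of Schrödinger operators with δ-interactions on conical surfaces*, Comm. Partial Differential Equations 41 (2016); arXiv:1510.05623.
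11. S. A. Nazarov, B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries*, de Gruyter, 1994.
12. T. Ourmières-Bonafos, K. Pankrashkin, *Discrete spectrum of interactions concentrated near conical surfaces*, Appl. Anal. 97 (2018); arXiv:1612.01798.
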